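\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\oh#1#2{{\bf O}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\fit#1{{\bf F}(#1)}
\def\V#1{{\rm V}(#1)}
\def\nor{\trianglelefteq}
\def\ov#1{\overline{#1}}
\def\wt#1{\widetilde{#1}}
\def\F{\mathbb F}
\def\Aut{{\rm Aut}}

\begin{document}

\title[Class graphs with a separating set]{Groups whose prime graph on class sizes has a separating set}
\author{Claude}
\date{Autonomous unpublished manuscript}

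\keywords{Finite groups; conjugacy class sizes; prime graph; separating set}
\subjclass[2020]{20E45}

\begin{abstract}
Dolfi, Pacifici, Sanus and Sotomayor characterized the finite groups whose prime graph on conjugacy class sizes has a cut vertex. We extend their characterization to separating sets of any size, and hence to all finite groups, solvable or not, for which this graph is not complete.
\end{abstract}

\maketitle

\section{Introduction}

A set $\sigma$ of vertices of a graph $\Delta$ is \emph{separating} if the graph $\Delta-\sigma$ induced on the other vertices is disconnected. We allow $\sigma$ to be empty, so a graph has a separating set exactly when it is not complete.

For a finite group $G$, let $\V G$ be the set of primes that divide some conjugacy class size of $G$. The \emph{prime graph} $\Delta(G)$ has vertex set $\V G$, and it joins distinct primes $p$ and $q$ when some class size is a multiple of $pq$. Necessary conditions for an edge to be missing go back to It\^o \cite{Ito}, and they were considerably strengthened in \cite{CD2,CDPS13,DPSS}. Necessary and sufficient conditions on $G$ are known for particular shapes of $\Delta(G)$: disconnected graphs \cite{BHM,D0}, graphs of diameter three \cite{CD}, non-complete regular graphs \cite{CDPS12} and block squares \cite{S}; see also the survey \cite{S2}. The result closest to ours is the theorem of Dolfi, Pacifici, Sanus and Sotomayor \cite[Theorem~B]{cut}, which deals with a separating set consisting of one vertex. Here we remove all restrictions on the separating set.

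We call $(\alpha,\beta)$ a \emph{separated pair} for $G$ if $\alpha$ and $\beta$ are disjoint non-empty subsets of $\V G$ with no edge between them. By \cite[Theorem~C]{CDPS13}, both sets then induce complete subgraphs, and $G$ has abelian Hall $\alpha$-subgroups and abelian Hall $\beta$-subgroups. So the separated pairs are exactly the pairs of components of the graphs $\Delta(G)-\sigma$, for $\sigma$ a separating set. If $|\sigma|=1$, then $G$ is solvable of Fitting height at most $3$ by \cite[Theorem~A]{cut}. Our first result is the counterpart of this for an arbitrary $\sigma$.

\begin{thmA}
Let $G$ be a finite group, let $\sigma$ be a separating set of $\Delta(G)$, and let $\alpha$, $\beta$ be the components of $\Delta(G)-\sigma$. Let $A$ be a Hall $\alpha$-subgroup and $B$ a Hall $\beta$-subgroup of $G$, and let $N$ be the normal closure of $\langle A,B\rangle$.
\begin{enumeratei}
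\item If neither $A$ nor $B$ is normal in $G$, then $N$ is solvable of Fitting height $3$. Moreover, up to interchanging $\alpha$ and $\beta$, the normal closure of $A$ is $KA$, where $K\nor G$ is an $r$-group for some $r\in\sigma$ and $K/K'$ is a chief factor of $G$.
\item If $A$ is normal in $G$, then either $N$ is solvable or $|G:\cent GA|$ is a prime belonging to $\beta$.
\end{enumeratei}
\end{thmA}

The full characterization requires two definitions. Let $A$ be an abelian Hall $\alpha$-subgroup and $B$ an abelian Hall $\beta$-subgroup of $G$, with $\alpha\cap\beta=\emptyset$. Normal subgroups $K<M$ of $G$ form a \emph{semilinear pair} for $(A,B)$ if the following holds.
\begin{itemize}
\item[(S1)] $K=[K,A]$ is an $r$-group for a prime $r\notin\alpha\cup\beta$, and $KA$ and $MB$ are normal in $G$.
\item[(S2)] $V=K/K'$ can be identified with the additive group of a field of order $r^m$, on which $G$ acts by semilinear maps $v\mapsto av^{\tau}$. The group $A$ acts by multiplications, and $B$ induces a group of field automorphisms whose order $n>1$ is coprime to $r^m-1$. The group $U=M/K$ acts faithfully, as the group of multiplications of order $(r^m-1)/(r^{m/n}-1)$.
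\end{itemize}
Write $\mathcal W$ for the set of chief factors of $G$ below $K$ that are not centralized by $A$, and $k(X)$ for the number of conjugacy classes of a group $X$. Assuming $AB=BA$, we say that $(K,M)$ is \emph{balanced} if $U$ acts fixed-point freely on every member of $\mathcal W$, and
\begin{equation}\label{balance}
k(K)-k(\cent KA)=|U|\,\bigl(k(\cent KB)-k(\cent K{AB})\bigr).
\end{equation}

\begin{thmB}
Let $G$ be a finite group, and let $\alpha$, $\beta$ be disjoint non-empty subsets of $\V G$. Then $(\alpha,\beta)$ is a separated pair if and only if $G$ has an abelian Hall $\alpha$-subgroup $A$ and an abelian Hall $\beta$-subgroup $B$ such that $AB=BA$ and, up to interchanging $\alpha$ and $\beta$, one of the following holds.
\begin{itemize}
\item[\bf(I)] There is a balanced semilinear pair $(K,M)$ for $(A,B)$, and either
\begin{description}
\item[(Ia)] $G=K\cent GA$, and every element of $G\setminus\cent G{\oh\beta G}$ acts fixed-point freely on every member of $\mathcal W$; or
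\item[(Ib)] $\beta=\{q\}$, $|G:K\cent GA|=q$ and $\oh qG\leq\zent G$.
\end{description}
\smallskip
\item[\bf(II)] $A\nor G$, the subgroup $[G,B]$ is a $\beta'$-group centralizing $A$, and either
\begin{description}
\item[(IIa)] $[G,B]$ is solvable, and every element of $\cent GB\setminus\cent GA$ acts fixed-point freely on $[W,B]$ for every chief factor $W$ of $G$ below $[G,B]$; or
\item[(IIb)] $[G,B]$ is non-solvable, $|G:\cent GA|$ is a prime in $\beta$, and $\cent Gb=\cent GB$ for all $b\in B\setminus\cent GA$.
\end{description}
\end{itemize}
\end{thmB}

With $\alpha=\{p\}$ and $\beta=\{q\}$, this is a necessary and sufficient condition for two vertices of $\Delta(G)$ to be non-adjacent. Case (I) of \cite[Theorem~B]{cut} falls under {\bf(Ib)}, and its cases (II) and (III) fall under {\bf(IIa)}. Types {\bf(Ia)} and {\bf(IIb)} do not arise from a cut vertex; Section~5 shows that both occur.

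In case (I) of \cite[Theorem~B]{cut}, a condition is imposed on the centralizer of each element of a Sylow $r$-subgroup. Its place is taken here by the balance condition, which involves only the subgroup $K$. When $A$ has no fixed points on $K$, this condition can be read off from the associated Lie ring.

\begin{thmC}
Let $(K,M)$ be a semilinear pair for $(A,B)$, where $AB=BA$ and $\cent KA=1$. Let $c$ be the nilpotency class of $K$, and set $L_i=\gamma_i(K)/\gamma_{i+1}(K)$. Then $(K,M)$ is balanced if and only if the following conditions hold.
\begin{enumeratei}
\item For $1\leq i\leq c$, we have $|L_i|=r^m$ and $U$ acts fixed-point freely on $L_i$.
\item If $i+j\leq c$, $1\neq x\in\cent{L_i}B$ and $1\neq y\in[L_j,B]$, then $[x,y]\neq1$ in $L_{i+j}$.
\end{enumeratei}
In particular, every semilinear pair with $K$ abelian is balanced.
\end{thmC}

We do not list the possible groups $K$ up to isomorphism; Example~\ref{skew} shows that every finite $r$-group is a section of one of them.

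The subgroup $K$, and the semilinear action on a chief factor $K/L$, come from \cite{CDPS13,DPSS,cut}. The main new steps are the proof that $K$ has prime power order, the treatment of non-abelian chief factors, and the reduction from all elements of $G$ to those of $K$. The proofs of Theorems A and B depend on the classification of finite simple groups. A description of lower central factors like that in Theorem~C(a) appears for character degree graphs in \cite{CDPS16}.

From now on all groups are finite, apart from the algebraic groups in Lemma~\ref{simple}.

\section{Preliminary results}

We use the standard facts on coprime action freely, including Glauberman's lemma \cite[13.8--13.10]{I}. An element $g$ acts \emph{fixed-point freely} on $W$ if $\cent Wg=1$, and a group does so if all its non-identity elements do. Recall that $\Delta(G/N)$ is a subgraph of $\Delta(G)$, and that $p\notin\V G$ if and only if $G$ has a central Sylow $p$-subgroup.

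\begin{proposition}\label{known}
Let $G$ be a group.
\begin{enumeratei}
\item {\rm(\cite[Proposition~5.1]{Ito})} If $p$ and $q$ are non-adjacent vertices of $\Delta(G)$, then $G$ is $p$-nilpotent or $q$-nilpotent.
\item {\rm(\cite[Theorem~C]{CDPS13})} If $(\alpha,\beta)$ is a separated pair, then $G$ is $\alpha$-solvable and $\beta$-solvable, and its Hall $\alpha$-subgroups and Hall $\beta$-subgroups are abelian.
\item {\rm(\cite[Theorem~9]{CD2})} If $\fit G=1$, then $\Delta(G)$ is complete.
\end{enumeratei}
\end{proposition}

Throughout, $A$ and $B$ denote a Hall $\alpha$-subgroup and a Hall $\beta$-subgroup of $G$. By (b), if $(\alpha,\beta)$ is separated, then
\begin{equation}\label{cover}
\text{every element of $G$ centralizes a conjugate of $A$ or a conjugate of $B$.}
\end{equation}
Conversely, \eqref{cover} implies that there is no edge between $\alpha$ and $\beta$.

Let $K_p(G)$ be the smallest normal subgroup of $G$ whose factor group has a normal Sylow $p$-subgroup. Thus $K_p(G/N)=K_p(G)N/N$ for $N\nor G$, and $K_p(G)P$ is the normal closure of a Sylow $p$-subgroup $P$. The next statement collects what we need from Lemma~2.8 and Propositions~2.10 and~2.11 of \cite{cut}; parts (a) and (c) originate in \cite{CDPS13,DPSS}.

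\begin{proposition}\label{Kp}
Let $(\alpha,\beta)$ be a separated pair for $G$. Let $p\in\alpha$ and $q\in\beta$, and let $P$ and $Q$ be corresponding Sylow subgroups.
\begin{enumeratei}
\item $K_p(G)$ is a $p'$-group and $K_p(G)=[K_p(G),P]$; likewise for $q$.
\item Assume that $G$ has no normal Sylow subgroup for any prime in $\alpha\cup\beta$. Then, up to interchanging $\alpha$ and $\beta$, there is $K\nor G$ with $K=K_s(G)<K_t(G)$ for all $s\in\alpha$ and $t\in\beta$.
\item Assume that $V=K_p(G)$ is minimal normal in $G$ and that $Q$ is not normal. Then $V$ is abelian, of order $r^m$ say, and $Q$ centralizes $\cent GV/V$. For $\ov G=G/\cent GV$, the group $F=\fit{\ov G}$ is cyclic and irreducible on $V$, and
\[1\neq\ov P\leq F,\qquad \ov Q\neq1,\qquad \ov Q\cap F=1.\]
Moreover, $q\nmid r^m-1$, $|\ov Q|$ divides $m$, and $(r^m-1)/(r^{m/|\ov Q|}-1)$ divides $|F|$.
\end{enumeratei}
\end{proposition}

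The assertion on $\cent GV/V$ combines two statements of \cite[Proposition~2.10]{cut}: $V$ has a complement, and $Q$ centralizes every normal subgroup that meets $V$ trivially.

The counting argument in the next lemma is familiar from the theory of exceptional permutation groups \cite{FGS}.

\begin{lemma}\label{count}
Let $N\nor G$, and let $X\leq G$ be abelian, with $(|N|,|X|)=1$ and $NX\nor G$. For $h\in\cent GX$, consider the condition
\begin{itemize}
\item[$(*)$] every element of $Nh$ centralizes some conjugate of $X$.
\end{itemize}
\begin{enumeratei}
\item If $(*)$ holds, then every element of $Nh$ centralizes exactly one conjugate of $X$. In particular, $\cent Nh\leq\cent NX$.
\item If $N$ is solvable, then $(*)$ holds if and only if every element of $\cent NXh$ acts fixed-point freely on $[W,X]$, for every chief factor $W$ of $G$ below $N$.
\end{enumeratei}
\end{lemma}

\begin{proof}
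All conjugates of $X$ are conjugate under $N$, and $\norm NX=\cent NX$. So there are $|N:\cent NX|$ of them, and each is centralized by exactly $|\cent NX|$ elements of $Nh$. Hence an element of $Nh$ centralizes one conjugate on average, and (a) follows.

The condition in (b) is necessary, by (a) applied in factor groups of $G$. For the converse we use induction on $|N|$. Let $W\leq N$ be minimal normal in $G$, and let $g\in Nh$. After conjugating by $N$, we may assume that $g$ centralizes $X$ modulo $W$. Then $g\in[W,X]h'$ for some $h'\in\cent NXh$. As $h'$ acts fixed-point freely on $[W,X]$, the element $g$ is conjugate to $h'$.
\end{proof}

For a semilinear pair and $h\in\cent GA$, part (b) says that every element of $Kh$ centralizes a conjugate of $A$ if and only if $h$ acts fixed-point freely on all members of $\mathcal W$. Indeed, $K$ centralizes every chief factor $W$ below it, so $[W,A]=[W,KA]$ is either trivial or $W$.

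The following lemma transfers information from $K$ to its cosets. Its proof is modelled on that of \cite[Theorem~13.24]{I}.

\begin{lemma}\label{dual}
Let $K$ be a normal $r$-subgroup of $G$, let $g\in G$, and let $J$ be an $r'$-subgroup of $\cent{G/K}{Kg}$. Let $\mathcal X$ be the set of orbits of $K$ on $Kg$ under conjugation, and $\mathcal Y$ the set of $g$-invariant conjugacy classes of $K$. Then $\mathcal X$ and $\mathcal Y$ are isomorphic $J$-sets.
\end{lemma}

\begin{proof}
By \cite[Lemma~13.23]{I}, it suffices to show that every subgroup of $J$ has the same number of fixed points on both sets. Write the subgroup as $KT/K$ with $T$ an $r'$-group, set $Y=\cent KT$, and choose $h\in Kg$ centralizing $T$. By Glauberman's lemma, intersection with $\cent GT$ maps the $T$-invariant members of $\mathcal X$ bijectively to the $Y$-orbits on $Yh$. In the same way, it maps the $T$-invariant members of $\mathcal Y$ bijectively to the $h$-invariant classes of $Y$.

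The number of $Y$-orbits on $Yh$ is the number of commuting pairs in $Y\times Yh$ divided by $|Y|$. An element $y\in Y$ commutes with $|\cent Yy|$ elements of $Yh$ if its class is $h$-invariant, and with none otherwise. So the two numbers agree.
\end{proof}

Finally, let $E$ be a field of order $r^m$, and let $n>1$ be a divisor of $m$ coprime to $r(r^m-1)$; note that $n$ is odd. Let $D\leq\Aut(E)$ have order $n$, let $E_0$ be its fixed field, and put $U_0=[E^\times,D]$. By coprime action,
\[E^\times=U_0\times E_0^\times,\qquad |U_0|=\frac{r^m-1}{r^{m/n}-1},\qquad \cent{U_0}D=1.\]

\begin{lemma}\label{field}
With this notation, the following holds.
\begin{enumeratei}
\item $|U_0|>r^{m/2}+1$, the order of $r$ modulo $|U_0|$ is $m$, and every prime divisor of $|U_0|$ is at least $7$.
\item If $\tau\in\Aut(E)$ acts fixed-point freely on $U_0$, then $n$ divides the order of $\tau$.
\item Let $U_0D$ act on an abelian $r$-group $W\neq1$, with $U_0$ acting fixed-point freely. Then every element of $W$ is fixed by a conjugate of $D$ if and only if $|W|=r^m$. In this case $U_0$ is irreducible on $W$, and $|\cent WD|=r^{m/n}$.
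\end{enumeratei}
\end{lemma}

\begin{proof}
As $n\geq3$, we have $|U_0|=1+r^{m/n}+\dots+r^{m-m/n}>r^{m/2}+1$, which also gives the order of $r$. If a prime $\ell$ divides $|U_0|$, then $D$ acts non-trivially on the subgroup of order $\ell$, so $\ell-1$ has an odd prime divisor. This proves (a). In (b), the fixed field of $\tau$ lies in $E_0$, so $D\leq\langle\tau\rangle$.

In (c), a non-trivial element of $W$ is fixed by at most one of the $|U_0|$ conjugates of $D$. Put $|W|=r^a$ and $|\cent WD|=r^b$. The first condition in (c) is then equivalent to $r^a-1=|U_0|(r^b-1)$. This equation forces $b\mid a$, and expansion in base $r$ shows that it holds exactly when $a=m$ and $b=m/n$. On the other hand, if $a=m$, then $U_0$ is irreducible on $W$ by (a). So $W$ is one-dimensional over the field generated by $U_0$. The group $D$ acts faithfully on this field and semilinearly on $W$, whence $b=m/n$.
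\end{proof}

\section{Proof of Theorem A}

We start with the situation in Proposition~\ref{Kp}(b), in a form that is inherited by factor groups:
\begin{itemize}
\item[(H)] $(\alpha,\beta)$ is a separated pair for $G$, and $1\neq K=K_p(G)\leq K_q(G)$ for all $p\in\alpha$ and $q\in\beta$.
\end{itemize}
Set $M=\prod_{q\in\beta}K_q(G)$ and $U=M/K$. A tilde will always denote images in $G/K$. By Proposition~\ref{Kp}(a), $K=[K,A]$ is an $(\alpha\cup\beta)'$-group. Also, $KA$ and $MB$ are the normal closures of $A$ and $B$. We call a section $W=Y_1/Y$ \emph{admissible} if $Y<Y_1\leq K$ are normal in $G$, $[Y_1,K]\leq Y$ and $\cent WA=1$.

\begin{lemma}\label{top}
Assume {\rm(H)}.
\begin{enumeratei}
\item $K/K'$ is a chief factor of $G$ satisfying {\rm(S2)}, and $|B|$ is coprime to $r(r^m-1)$.
\item If $W$ is admissible, then $U$ acts fixed-point freely on $W$, and every non-trivial element of $W$ is fixed by exactly one conjugate of $\wt B$. If $W$ is also an $r$-group, then $|W|=r^m$ and $|\cent WB|=r^{m/n}$.
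\end{enumeratei}
\end{lemma}

\begin{proof}
Let $V=K/L$ be a chief factor of $G$, and set $\ov G=G/\cent GV$. We first establish (S2) for this $V$. Proposition~\ref{Kp}(c) applies to $G/L$ for all $p\in\alpha$ and $q\in\beta$. By \cite[Theorem~2.1]{MW}, we can identify $V$ with a field $E$ of order $r^m$ so that $\ov G\leq E^\times\Aut(E)$ and $F=\fit{\ov G}=\ov G\cap E^\times$. We have $\ov A\leq F$, and $|B|$ is coprime to $r(r^m-1)$. Put $n=|\ov B|>1$. Then $\ov B$ complements $E^\times$ in $E^\times D$, so we may adjust the identification to get $\ov B=D$.

Let $q\in\beta$, and let $Q$ be the Sylow $q$-subgroup of $B$. The divisibility in Proposition~\ref{Kp}(c) means that $[E^\times,\ov Q]\leq F$. Since $F\ov Q\nor\ov G$, we get $K_q(\ov G)=[F,\ov Q]=[E^\times,\ov Q]$. Hence $\ov M=U_0$.

Now $B$ centralizes $\cent GV/K$, and so does its normal closure $MB$. Therefore $U$ is cyclic modulo a central subgroup, hence abelian. By Proposition~\ref{Kp}(a), $Q$ has no non-trivial fixed points on $K_q(G)/K$. So this group is faithful on $V$, and thus it is a $\beta'$-group. It follows that $U=[U,B]$ is an abelian $\beta'$-group. Then $\cent UB=1$, and $U$ is faithful on $V$, as required.

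Next, let $W=Y_1/Y$ be admissible, and let $1\neq Kh\in U$. This element centralizes no conjugate of $\wt B$. By \eqref{cover}, every element of the coset $Kh$ centralizes a conjugate of $A$, and we may take $h\in\cent GA$. Lemma~\ref{count}(a), applied in $G/Y$, gives $\cent Wh\leq\cent WA=1$. A non-trivial element of $W$ is fixed by no conjugate of $A$, so it is fixed by a conjugate of $\wt B$. That conjugate is unique, since the stabilizer of the element in $U\wt B$ meets $U$ trivially. The kernel of $U\wt B$ on $V$ lies in every conjugate of $\wt B$, so it acts trivially on $W$. Thus $U_0D$ acts on $W$, and Lemma~\ref{field}(c) completes the proof of (b).

Finally, $K/K'$ is admissible. Suppose it is a direct product of two non-trivial $G$-invariant subgroups. Choose non-trivial elements in the two factors that are fixed by different conjugates of $\wt B$; their product is fixed by none, against (b). So $K/K'$ is an $r$-group. By (b) it has order $r^m$, and $L=K'$.
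\end{proof}

\begin{theorem}\label{rgroup}
Assume {\rm(H)}. Then $K$ is an $r$-group, so $(K,M)$ is a semilinear pair for $(A,B)$.
\end{theorem}

\begin{proof}
Let $G$ be a counterexample of minimal order. We divide the argument into four steps.

\smallskip
{\bf Step 1.} {\sl $K=WR$, where $W\nor G$ is an elementary abelian $s$-group, $s\neq r$, and $R$ is an $r$-group acting faithfully on $W$. The group $X=\norm GR$ complements $W$.}

Hypothesis (H) passes to every factor group of $G$ in which $K$ has non-trivial image, and $K/K'$ is an $r$-group. By minimality, $W={\bf O}^r(K)\neq1$ lies in every non-trivial normal subgroup of $G$. Proposition~\ref{known}(c) shows that $W$ is an elementary abelian $s$-group, and clearly $s\neq r$. Let $R$ be a Sylow $r$-subgroup of $K$. Then $\cent RW$ is normal in $G$, so it is trivial. Hence $\cent WR=W\cap\zent K$ is trivial too, and the Frattini argument gives the claim.

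We may assume $A,B\leq X$. Then $X\cong G/W$ satisfies (H), with $R$ in place of $K$ and with the same $V$, $U$, $m$ and $n$. We also have the following.
\begin{itemize}
\item[$(\dagger)$] If $y\in R$ centralizes no $X$-conjugate of $A$ and $w\in\cent Wy$, then some $X$-conjugate of $B$ centralizes both $y$ and $w$.
\end{itemize}
Indeed, by \eqref{cover}, some $G$-conjugate of $B$ centralizes $wy$, and hence its powers $w$ and $y$. Its projection to $X$ does the same, because $W$ is abelian.

\smallskip
{\bf Step 2.} {\sl Let $N\leq R$ be minimal subject to $N\nor X$ and $[N,A]\neq1$, and set $Z=\cent N{RA}$. Then $N/Z$ is an admissible chief factor of $X$, and either $N$ is abelian or $N=R$.}

Since $RA$ is the normal closure of $A$ in $X$, every normal subgroup of $X$ properly contained in $N$ lies in $Z$. So $N/Z$ is a chief factor, and $R$ centralizes it. By coprimality $A$ does not, and thus $\cent{N/Z}A=\cent{N/Z}{RA}=1$. From $[N,R,R]=1$ we get $[N,R']=1$. So $N$ is abelian if $N\leq R'$. Otherwise $NR'=R$, and $N=R$.

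Note that $(\dagger)$ applies to all $y\in N\setminus Z$.

\smallskip
{\bf Step 3.} {\sl $N$ is not abelian.}

Suppose it is, and let $\Lambda$ be the set of linear characters of $N$ occurring in $W\otimes\ov{\F}_s$. Their kernels intersect trivially. We claim that two distinct characters $\lambda_1,\lambda_2\in\Lambda$ agree on $Z$. If $[N,R]\neq1$, some member of $\Lambda$ is not $R$-invariant, and we take two of its $R$-conjugates. If $[N,R]=1$, then $[N,A]\nor X$, so $N=[N,A]$ and $Z=1$. In this case $N$ is non-cyclic, and $|\Lambda|\geq2$.

Thus $\mu=\lambda_1\lambda_2^{-1}$ is a non-trivial character of $N/Z$. Since $U$ acts fixed-point freely on the dual of $N/Z$, at most one conjugate of $\wt B$ fixes $\mu$. Let $W_1$ and $W_2$ be the homogeneous components of the $\F_sN$-module $W$ corresponding to $\lambda_1$ and $\lambda_2$; they may coincide. Choose $w\in W_1W_2$ with non-trivial projection to each.

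Let $y\in(\ker\lambda_1\cap\ker\lambda_2)\setminus Z$. By $(\dagger)$, some $X$-conjugate $B_y$ of $B$ centralizes $y$ and $w$. It stabilizes the set $\{W_1,W_2\}$ and has odd order, so it normalizes each $W_i$, and hence each $\ker\lambda_i$. As $|B|$ is coprime to $r(r-1)$, the group $B_y$ centralizes the cyclic $r$-groups $N/\ker\lambda_i$. So $B_y$ fixes $\mu$, and $\wt{B_y}$ does not depend on $y$.

The image $I$ of $\ker\lambda_1\cap\ker\lambda_2$ in $N/Z$ has order at least $r^{m-2}>1$. We have shown that a conjugate $B_1$ of $B$ centralizes $I$ and fixes $\mu$. Now $\mu$ is trivial on $[N/Z,B_1]$, so it is non-trivial on $\cent{N/Z}{B_1}$; but it is trivial on $I$. Lemma~\ref{top}(b) gives $m-2\leq m/n-1$. This is impossible, since $m-m/n\geq n-1\geq2$.

\smallskip
{\bf Step 4.} {\sl The final contradiction.}

Now $N=R$ is non-abelian, and $Z=R'$ is central in $R$ and elementary abelian. Let $W_1$ be a homogeneous component of the $\F_sZ$-module $W$ on which $Z$ acts non-trivially. It is $R$-invariant, and $Z_1=\cent Z{W_1}$ has index $r$ in $Z$. Let $S$ be the subgroup of those $g\in U\wt B$ with $[Z,g]\leq Z_1$.

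We claim that $U\not\leq S$. Otherwise, commutation modulo $Z_1$ is a non-zero $U$-invariant bilinear form on the irreducible $U$-module $V=R/Z$, which is therefore self-dual. Comparing eigenvalues of a generator of $U$, we get $r^i\equiv-1\pmod{|U|}$ for some $0\leq i<m$. By Lemma~\ref{field}(a) we have $m\mid 2i$, so $|U|\leq r^{m/2}+1$, against the same lemma. This proves the claim, and hence $|U:S\cap U|\geq7$.

Call a non-trivial element $v=yZ$ of $V$ \emph{singular} if $y^r\in Z_1$. In that case $\langle y\rangle Z/Z_1$ is non-cyclic of order $r^2$, so one of its non-trivial elements fixes some $1\neq w\in W_1$. This element is not in $Z/Z_1$. By $(\dagger)$, some $X$-conjugate of $B$ fixes both $v$ and $w$. It normalizes $W_1$ and $Z_1$, and so it centralizes $Z/Z_1$. Thus $S$ contains the conjugate of $\wt B$ that fixes $v$. As $S$ contains at most $|S\cap U|$ conjugates of $\wt B$, the number of singular elements is at most
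\[|S\cap U|\,(r^{m/n}-1)\leq(r^m-1)/7.\]

If $r$ is odd, then $y\mapsto y^r$ is an $A$-equivariant homomorphism $R\to Z$. It is trivial, because $R=[R,A]$ and $[Z,A]=1$. So all $r^m-1$ non-trivial elements of $V$ are singular, a contradiction.

If $r=2$, then $yZ\mapsto y^2Z_1$ is a quadratic form on $V$, and so it has at least $2^{m-2}$ zeros. Hence $2^{m-2}-1\leq(2^m-1)/7$, which forces $m=3$ and $|U|=7$. As $A$ acts on $V$ by non-trivial multiplications, we have $7\in\alpha$ and $U\leq\wt A$. Then $U$ centralizes $Z$, contradicting $U\not\leq S$.
\end{proof}

We turn to the case of a normal Hall subgroup, for which we need a fact on simple groups.

\begin{lemma}\label{simple}
Let $S$ be a non-abelian simple group, $q$ a prime not dividing $|S|$, and $Q\neq1$ a $q$-subgroup of $\Aut(S)$. Suppose that $a\in\Aut(S)$ centralizes $Q$, and that $\cent S{ya}\leq\cent SQ$ for all $y\in\cent SQ$. Then $|Q|$ divides the order of $a$.
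\end{lemma}

\begin{proof}
By the classification, $q$ is odd and $S=\mathbf S^F/Z$. Here $\mathbf S$ is a simple simply connected algebraic group in characteristic $\ell$, $F$ is a Steinberg endomorphism, and $Z=\zent{\mathbf S^F}$. Fix a pinning of $\mathbf S$, with maximal torus $\mathbf T$ and group of graph automorphisms $\Gamma$. Let $\rho$ be the standard Frobenius map over $\F_\ell$, except for types $B_2$, $F_4$ with $\ell=2$ and $G_2$ with $\ell=3$, where $\rho$ is the special isogeny whose square is that map. We may take $F=\rho^f\gamma$ with $\gamma\in\Gamma$.

By \cite[Theorem~2.5.1]{GLS}, we have $\Aut(S)=(S\widehat T)\rtimes\Psi$, where $\Psi$ is induced by $\langle\rho\rangle\times\cent\Gamma\gamma$, and $\widehat T$ is an abelian $\Psi$-invariant group with $\widehat T\cap S=T=\mathbf T^F/Z$. The automorphism induced by $\rho$ has order $f\cdot o(\gamma)$, and all prime divisors of $|\widehat T||\Gamma|$ divide $|S|$. So we may assume that $Q$ is generated by a power of $\rho$; then $Q$ is central in $\Psi$.

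Write $Sa=St\psi$ with $t\in\widehat T$ and $\psi\in\Psi$. Since $Q$ centralizes $a$ and $\psi$, we have $[t,Q]\leq S\cap\widehat T=T$. Thus $Q$ acts on the coset $Tt\psi$, and it fixes some element $a'$ of it. Then $a'\in\cent SQa$, and the hypothesis yields
\[\cent T\psi=\cent T{a'}\leq\cent SQ.\]

Write $\psi=\rho^i\delta$ with $\delta\in\Gamma$, let $f_q$ be the $q$-part of $f$, and set $e=\gcd(i,f_q)$ and $e'=f_q/|Q|$. The $q$-part of $o(\psi)$ is $f_q/e$, and $o(\psi)$ divides $o(a)$. So, if the lemma fails, then $e>e'$.

For $d\mid f_q$, let $X_d\leq\mathbf T^F$ consist of the elements of $\mathbf T$ fixed by $\rho^d$ and by $\Gamma$. The torus $\mathbf T$ is the direct product of the images of the simple coroots. These are permuted by $\Gamma$, and in the exceptional cases they are interchanged in pairs by $\rho^d$, as $d$ is odd. Hence $|X_d|=(\ell^d-1)^j$, with $j\geq1$ independent of $d$.

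Now $\psi$ centralizes $X_e$, so $[X_e,Q]\leq Z$. Since $\cent{X_e}Q=X_{e'}$, the order of $[X_e,Q]$ is the odd number $((\ell^e-1)/(\ell^{e'}-1))^j>1$. It is congruent to $1$ modulo $q$, because $Q$ fixes no non-trivial element of $[X_e,Q]$. So $|Z|\geq2q+1\geq7$, and $S$ is a linear or unitary group of degree at least $2q+1$. But then $q$ divides the order of the Weyl group of $S$, a contradiction.
\end{proof}

\begin{proposition}\label{normal}
Let $(\alpha,\beta)$ be a separated pair for $G$ with $A\nor G$. Set $C=\cent GA$ and $M=[G,B]$.
\begin{enumeratei}
\item $M$ is a $\beta'$-subgroup of $C$, we have $G=M\cent GB$ and $\norm GB=\cent GB$, and every element of $G\setminus C$ centralizes exactly one conjugate of $B$.
\item If $M$ is non-solvable, then $|G:C|$ is a prime in $\beta$.
\end{enumeratei}
\end{proposition}

\begin{proof}
For $p\in\alpha$, the Sylow $p$-subgroup of $G$ is normal, abelian and non-central, so $G$ is not $p$-nilpotent. By Proposition~\ref{known}(a), $G$ has a normal $\beta$-complement, and this contains $M$. By \eqref{cover}, every element outside $C$ centralizes a conjugate of $B$. Hence $BC/C$ is central in $G/C$, that is, $M\leq C$. The rest of (a) follows from coprime action and Lemma~\ref{count}(a).

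Let $W=Y_1/Y$ be a non-abelian chief factor of $G$ below $M$. As $M$ lies in the normal closure of $B$, the Sylow $q$-subgroup $Q$ of $B$ acts non-trivially on $W$ for some $q\in\beta$. We work modulo $Y$ from now on. Let $S$ be a simple factor of $W$ not centralized by $Q$, and put $Q_S=\norm QS$.

Take $h\notin C$ centralizing $Q$; its $q$-part $h_q$ lies in $Q$. Lemma~\ref{count}(a), applied to $M$ and $Q$, gives $\cent Wh\leq\cent WQ$. Let $e$ be the length of the $\langle h\rangle$-orbit of $S$. For $x\in\cent S{h^e}$, the element $xx^h\cdots x^{h^{e-1}}$ is fixed by $h$, and therefore by $Q$. A group with a fixed-point-free automorphism is solvable \cite{Row}, so there is such an $x\neq1$. Hence $Q$ stabilizes the orbit. Thus the abelian group $\langle h\rangle Q$ is the product of $\langle h\rangle$ and the stabilizer of $S$, and we obtain
\begin{equation}\label{orbit}
Q=\langle h_q\rangle Q_S,\qquad \cent S{h^e}\leq\cent S{Q_S}.
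\end{equation}

Suppose that $G/C$ is not a $q$-group. By (a), we can choose $h$ to be a $q'$-element, and then $Q=Q_S$. For $y\in\cent SQ$ we may apply \eqref{orbit} to $yh$, whose $e$-th power acts on $S$ as $yh^e$. Lemma~\ref{simple} now shows that $q$ divides $o(h)$, a contradiction.

So $G=CQ$. Let $h\in Q\setminus C$. Every $y\in\cent S{Q_S}$ commutes with $h^e$ and has order coprime to $q$, so $\cent S{yh^e}\leq\cent S{h^e}\leq\cent S{Q_S}$. By Lemma~\ref{simple}, $h^e$ generates $Q_S/\cent QS$, and hence $Q=\langle h\rangle\cent QS$. As this holds for all $h\in Q\setminus C$, a maximal subgroup of $Q$ containing $\cent QS$ lies in $C$. Since $C<G$, we get $|G:C|=q$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $A\nor G$, then $N=A[G,B]B$, and (b) follows from Proposition~\ref{normal}.

Assume that neither $A$ nor $B$ is normal. Let $\alpha_1\subseteq\alpha$ and $\beta_1\subseteq\beta$ be the non-empty sets of primes whose Sylow subgroups are not normal. By Proposition~\ref{Kp}(b), we may assume that (H) holds for $(\alpha_1,\beta_1)$. Theorem~\ref{rgroup} provides a semilinear pair $(K,M)$ for the corresponding Hall subgroups of $A$ and $B$. The other Sylow subgroups of $A$ and $B$ are normal in $G$, so they centralize the chief factor $V$. Also $r\notin\alpha\cup\beta$, because the abelian groups $A$ and $B$ do not centralize $K$. Hence $(K,M)$ is a semilinear pair for $(A,B)$, and $r\in\sigma$.

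The normal closure of $A$ is $KA$, and $N=MAB$. The series $1<K<MA<N$ has nilpotent factors. On the other hand, $\fit N$ centralizes $V$, and $N/\cent NV$ contains the non-nilpotent group $U_0D$. So $N$ has Fitting height $3$.
\end{proof}

\section{Proof of Theorem B}

We first record some properties of an arbitrary semilinear pair $(K,M)$ for $(A,B)$. The image of $B$ in $G/\cent GV$ is a Hall $\beta$-subgroup of order $n$, so $U$ is a $\beta'$-group. As $\cent UB=1$, the group $\wt B$ has $|U|$ conjugates. Both $U$ and $A$ act on $V$ by multiplications, so $[U,\wt A]=1$. Therefore $M$ lies in the normal subgroup
\[C=\cent G{\wt A}=K\cent GA.\]
Next, $B_0=\cent BV$ centralizes $K$ by coprime action, and $K\times B_0=\cent{MB}V$ is normal in $G$. Hence $B_0=\oh\beta G$, and $B/B_0$ is cyclic of order $n$.

\begin{lemma}\label{classes}
Let $(K,M)$ be a semilinear pair for $(A,B)$, with $AB=BA$, and assume that $U$ acts fixed-point freely on every member of $\mathcal W$. Then \eqref{balance} holds if and only if every element of $K$ centralizes a conjugate of $A$ or of $B$. In this case, if a class of $K$ is not $A$-invariant, then its stabilizer in $U\wt B$ is a conjugate of $\wt B$.
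\end{lemma}

\begin{proof}
As $KA\nor G$, the group $G/K$ acts on the set $\mathcal N$ of classes of $K$ that are not $A$-invariant. Suppose that $1\neq Kh\in U$ fixes a class $x^K$. Then $x$ commutes with some $g\in Kh$. Since $M\leq C$, Lemma~\ref{count} shows that $g$ centralizes exactly one conjugate of $A$. So $x$ normalizes, and hence centralizes, that conjugate, and $x^K\notin\mathcal N$.

Thus $U$ acts semiregularly on $\mathcal N$, and the $|U|$ conjugates of $\wt B$ have pairwise disjoint sets of fixed points on $\mathcal N$. By Glauberman's lemma, $|\mathcal N|=k(K)-k(\cent KA)$, and $B$ fixes $k(\cent KB)-k(\cent K{AB})$ members of $\mathcal N$. So \eqref{balance} says precisely that every member of $\mathcal N$ is fixed by a conjugate of $\wt B$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $(\alpha,\beta)$ be separated, and assume first that one of the Hall subgroups, say $A$, is normal. We use Proposition~\ref{normal}. If $[G,B]$ is solvable, then Lemma~\ref{count}(b) gives {\bf(IIa)}. Otherwise $|G:\cent GA|$ is a prime in $\beta$. For $b\in B\setminus\cent GA$, the only conjugate of $B$ centralized by $b$ is $B$ itself. So $\cent Gb\leq\norm GB=\cent GB$, and {\bf(IIb)} holds.

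Now assume that neither Hall subgroup is normal. As shown in the proof of Theorem~A, we may assume that there is a semilinear pair $(K,M)$ for $(A,B)$. Since $G=K\norm GA$, we can choose $B\leq\norm GA$. If $1\neq Kh\in U$, then no element of $Kh$ centralizes a conjugate of $B$. By \eqref{cover} and Lemma~\ref{count}(b), $h$ acts fixed-point freely on all members of $\mathcal W$. So $(K,M)$ is balanced, by \eqref{cover} and Lemma~\ref{classes}.

Suppose $C=G$. If $g$ does not centralize $B_0$, then no element of $Kg$ centralizes a conjugate of $B$. The same argument shows that $g$ acts fixed-point freely on all members of $\mathcal W$, and we have {\bf(Ia)}.

Suppose $C<G$, and let $g\in G\setminus C$. The coset $Mg$ lies outside $C$, so each of its elements centralizes a conjugate of $B$. Lemma~\ref{count}(a), applied to $U$ and a suitable conjugate of $\wt B$ in $G/K$, gives $\cent Ug=1$. By Lemma~\ref{field}(b), $n$ divides the order of $g$ modulo $\cent GV$. Taking elements $g$ of prime power order, we see that $n$ and $|G:C|$ are powers of one prime $q\in\beta$.

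Let $Q$ be the Sylow $q$-subgroup of $B$. Then $G=CQ$, and every element of $Q\setminus C$ generates the non-trivial group $Q/\cent QV$. So $C$ contains a maximal subgroup of $Q$, and $|G:C|=q$. Since $\wt A$ is not central in $G/K$, the group $G$ fails to be $p$-nilpotent for some $p\in\alpha$. By Proposition~\ref{known}(a), $G$ has a normal $\beta$-complement, whence $B_0\leq\zent G$. Finally, $|B:B_0|$ is a power of $q$ and $\beta\subseteq\V G$, so $\beta=\{q\}$. This is {\bf(Ib)}.

\medskip
For the converse, we verify \eqref{cover} in each case.

Assume {\bf(II)}, and let $g\in G\setminus\cent GA$. We have $[G,B]B\nor G$, and $G=[G,B]\cent GB$ by coprime action. In case {\bf(IIa)}, write $g\in[G,B]h$ with $h\in\cent GB$. This coset lies outside $\cent GA$, so $g$ centralizes a conjugate of $B$ by Lemma~\ref{count}(b). In case {\bf(IIb)}, put $q=|G:\cent GA|$. After conjugation, the $q$-part $b$ of $g$ lies in $B\setminus\cent GA$, and then $g\in\cent Gb=\cent GB$.

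Assume {\bf(I)}, and let $g\in G$. If $g$ does not centralize $B_0$, then we are in case {\bf(Ia)}, and $g$ centralizes a conjugate of $A$ by Lemma~\ref{count}(b). If $g\notin C$, then we are in case {\bf(Ib)}, and we may assume that the $q$-part $b$ of $g$ lies in $B\setminus C$. As $B/B_0$ is a cyclic $q$-group and $(B\cap C)/B_0$ is its maximal subgroup, we have $B=\langle b\rangle B_0$. So $g$ centralizes $B$.

It remains to treat $g\in C\cap\cent G{B_0}$. Let $J$ be the centralizer of $Kg$ in the $r'$-group $\wt AU\wt B$; it contains $\wt A$. By Lemma~\ref{dual}, the orbit $g^K$ has the same stabilizer in $J$ as some $g$-invariant class $\mathcal C$ of $K$. If $\mathcal C$ is $A$-invariant, then so is $g^K$.

Otherwise, by Lemma~\ref{classes}, the stabilizer of $\mathcal C$ in the normal subgroup $U\wt B$ of $G/K$ is $\wt{B_1}$, for a conjugate $B_1$ of $B$. Hence $g$ normalizes $\wt{B_1}$. Commutators of semilinear maps are multiplications, so $g$ centralizes $\wt{B_1}/\wt{B_0}$; it also centralizes $\wt{B_0}$. The automorphism that $g$ induces on the abelian Hall $\beta$-subgroup $\wt{B_1}$ has $\beta'$-order, and so it is trivial. Therefore $\wt{B_1}\leq J$, and $g^K$ is $B_1$-invariant.

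In either case, Glauberman's lemma shows that $g$ centralizes a conjugate of $A$ or of $B$.
\end{proof}

\section{Proof of Theorem C, and examples for the cases of Theorem B}

\begin{proof}[Proof of Theorem C]
Write $\gamma_i=\gamma_i(K)$. As $B_0$ centralizes $K$, the group $U_0D$ acts on each $L_i$. Since $\cent KA=1$, all chief factors below $K$ belong to $\mathcal W$. By Lemma~\ref{classes}, the pair is balanced if and only if $U$ acts fixed-point freely on each $L_i$ and every element of $K$ centralizes a conjugate of $B$.

Assume that this is the case. Then (a) follows from Lemma~\ref{field}(c), which also shows that $[L_i,B]$ has order $d=r^{m-m/n}$ for all $i\leq c$. To prove (b), we factor out $\gamma_{i+j+1}$ and choose a representative $g\in\cent{\gamma_i}B$ of $x$. The only conjugate of $\wt B$ fixing $x$ is $\wt B$, so every element of $g\gamma_{i+1}$ centralizes a $K$-conjugate of $B$. Such an element commutes with $\gamma_{j+1}$. Hence it centralizes at least $|\gamma_{j+1}:\cent{\gamma_{j+1}}B|=d^{\,i}$ of these conjugates.

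On the other hand, $B$ has $d^{\,i+j}$ conjugates under $K$, and each is centralized by $|\gamma_{i+1}|/d^{\,j}$ elements of $g\gamma_{i+1}$. So the average number is $d^{\,i}$, and every element of the coset attains the lower bound. In particular, $B$ has the same orbit under $\cent Kg$ as under $\gamma_{j+1}$, that is, $\cent Kg\leq\cent KB\gamma_{j+1}$. Thus every $y\in L_j$ with $[x,y]=1$ is fixed by $B$, which proves (b).

Conversely, assume (a) and (b), and let $g\in\gamma_i\setminus\gamma_{i+1}$. By Lemma~\ref{field}(c), after conjugation we may assume that $B$ fixes $x=g\gamma_{i+1}$; so $g\in\cent KB\gamma_{i+1}$. Suppose that $g\in\cent KB\gamma_{i+j}$, with $j\geq 1$ and $i+j\leq c$. Modulo $\gamma_{i+j+1}$ we can write $g=g_0z$, with $g_0\in\cent KB$ and $z\in[L_{i+j},B]$. By (b), commutation with $x$ maps $[L_j,B]$ injectively into $[L_{i+j},B]$, and these groups have the same order. So there is $y\in\gamma_j$ with $[g,y]\equiv z^{-1}$, and then $g^y\in\cent KB\gamma_{i+j+1}$. By induction on $j$, some conjugate of $g$ centralizes $B$.

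Finally, if $K$ is abelian, then $K=[K,A]$ gives $\cent KA=1$. Condition (a) is then part of (S2), and (b) is void.
\end{proof}

Our first example is of type {\bf(Ia)}. In case (I) of \cite[Theorem~B]{cut}, the set $\beta$ consists of a single prime $q$ and $G$ is $q$-nilpotent. For larger separating sets, $\beta$ can be arbitrarily large, and it can contain primes with normal Sylow subgroups alongside primes with non-normal ones.

\begin{example}
Let $n>1$ be odd, let $a>1$, and let $s$ be a prime, these three numbers being pairwise coprime. Choose a prime $r$ with $r\equiv-1\pmod n$ and $r\equiv1\pmod{as}$, and a prime $t\equiv1\pmod s$ not dividing $nr(r^n-1)$. Let $E$, $U_0$ and $D$ be as in Lemma~\ref{field}, with $m=n$. Let $A,S\leq\F_r^\times$ have orders $a$ and $s$, let $T$ have order $t$, and set
\[G=(E\times T)\rtimes(A\times S\times U_0D).\]
Here the action on $E$ is the natural one, $S$ acts faithfully on $T$, and $A\times U_0D$ centralizes $T$.

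Put $B=T\times D$. Then $(E,EU_0)$ is a semilinear pair for $(A,B)$, and it is balanced by Theorem~C. An element that does not centralize $B_0=T$ has a power acting on $E$ as a non-trivial element of $S$, so it acts fixed-point freely on $E$. Hence {\bf(Ia)} holds, where $\alpha$ and $\beta$ are the sets of prime divisors of $a$ and of $nt$.
\end{example}

The next example uses unit groups of truncated skew polynomial rings, as studied for instance by Riedl \cite{Rie}.

\begin{example}\label{skew}
Let $s$ be a power of the prime $r$, let $q$ be a prime not dividing $r(s-1)$, and let $1\leq c<q$. Take $E=\F_{s^q}$ and $D=\langle\theta\rangle$, where $a^\theta=a^s$. Consider the ring $E[t;\theta]/(t^{c+1})$, in which $ta=a^\theta t$, and its group of units $K=1+(t)$. Form $G=K\rtimes U_0D$, with $U_0$ acting by conjugation and $D$ acting on coefficients.

On the factor $(1+(t^i))/(1+(t^{i+1}))\cong E$, an element $u\in U_0$ acts as multiplication by $u^{\theta^i}u^{-1}$. For $1\leq i\leq c$ this action is fixed-point free, and therefore irreducible. The commutator map between the factors of degrees $i$ and $j$ is
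\[(a,b)\mapsto ab^{\theta^i}-ba^{\theta^j}.\]
For $a\in\F_s^\times$, it vanishes only when $b\in\F_s$. So these factors are the lower central factors of $K$, and the conditions of Theorem~C hold with $A=U_0$ and $B=D$. Thus $G$ is of type {\bf(Ib)}, with $\sigma=\{r\}$.

Now let $R=\langle g_0,\dots,g_{d-1}\rangle$ be any $r$-group. Choose $c\geq1$ so that the $(c+1)$-st power of the augmentation ideal of $\F_rR$ is zero, and take $s\geq d$ and $q>s^c$. Let $z$ generate $E^\times$, and put $x_i=z^it$ for $0\leq i<d$. The monomials
\[x_{i_0}\cdots x_{i_{j-1}}=z^{\,i_0+i_1s+\dots+i_{j-1}s^{j-1}}t^j\qquad(0\leq j\leq c)\]
are linearly independent over $\F_r$, because the exponents of $z$ for a given $j$ are distinct and smaller than $q$. So $x_i\mapsto g_i-1$ defines a homomorphism from the $\F_r$-algebra generated by the $x_i$ to $\F_rR$. It maps the subgroup $\langle1+x_0,\dots,1+x_{d-1}\rangle$ of $K$ onto $R$. Hence every $r$-group is a section of some $K$.

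If $r$ is odd and $c\geq2$, we can also extend $G$ by the involution $t\mapsto-t$, and let $A$ be generated by this involution. By Lemma~\ref{classes} the pair $(K,KU_0)$ is again balanced. We obtain a group of type {\bf(Ia)} with $\cent KA\neq1$, so Theorem~C does not cover all balanced pairs.
\end{example}

For a group of type {\bf(II)}, Proposition~\ref{normal}(a) shows that $H=\cent GB$ satisfies $H\cap H^g\leq\cent HA$ for all $g\in G\setminus H$. This is the configuration in Wielandt's generalization of Frobenius' theorem \cite{W}. Our last example shows that the exception in Theorem~A(b) is needed.

\begin{example}
Let $p$ and $q$ be primes with $q\mid p-1$, and let $X$ be any group of order coprime to $pq$. Set $G=(A\times X^q)\rtimes B$, where $|A|=p$, $|B|=q$, and $B$ acts faithfully on $A$ and permutes the $q$ copies of $X$ cyclically. Every element outside $\cent GA$ has order divisible by $q$, so $p$ and $q$ are non-adjacent. Also, $X$ is a homomorphic image of $[G,B]$. Therefore type {\bf(IIb)} occurs, and in type {\bf(IIa)} the Fitting height of $[G,B]$ is unbounded already for separating sets of size two.
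\end{example}

\end{document}
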